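\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\U}{\mathsf U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Long-range order under uniform shear]{On long-range order in two dimensions\\ under uniform shear}
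\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Langevin dynamics on a planar lattice whose rows slide over each other at shear rate $\gamma$. For uniformly convex gradient interactions, which may have a hard core, we prove that the variance of the field is $O(\log(2+1/\gamma))$, uniformly in time and volume. We show that a vortex-free XY model, which has no long-range order at rest, breaks its rotation symmetry at every temperature and every positive shear rate. We also confirm the predicted infrared exponent $2/3$ by a pointwise lower bound and a matching averaged upper bound. The interaction need not be close to a harmonic one.
\end{abstract}

\maketitle

\section{Introduction}

Fix a shear rate $\gamma>0$ and a temperature $T>0$. We ask whether uniform shear can create long-range order in a two-dimensional system with a continuous symmetry and short-range interactions. At rest, the Mermin--Wagner theorem \cite{MW} rules this out. Nakano, Minami and Sasa \cite{NMS} predicted that shear changes the answer. Their prediction rests on simulations and on the linearised equation for the phase,
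\begin{equation}\label{eq:linear}
(\partial_t+\gamma y\,\partial_x)\phi=\Delta\phi+\sqrt{2T}\,\xi,
\end{equation}
where $\xi$ is white noise. The stationary spectrum of \eqref{eq:linear} is comparable to $T/\omega(k)$, with
\[
\omega(k):=|k|^2+|\gamma k_1|^{2/3},\qquad k=(k_1,k_2)\in\R^2,
\]
and $1/\omega$ is integrable at the origin precisely when $\gamma\ne0$. We prove that this mechanism produces order in nonlinear models, for which the steady state is not known.

We use a lattice of sliding rows. At time $t$, the site with label $z\in\Z^2$ is located at
\[
A_tz:=(z_1+\gamma tz_2,\,z_2).
\]
A configuration is a real function $\phi$ on $\T:=(\Z/N\Z)^2$, where $N\ge2$. Periodicity in the labels is the Lees--Edwards boundary condition \cite{LE}. Let $\chi\in C^1(\R;[0,1])$ be equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. The bonds are the vectors $e=(1,0)$ and $e=(m,1)$, $m\in\Z$, and their strengths are
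\[
\chi_{(1,0)}(t):=1,\qquad \chi_{(m,1)}(t):=\chi(m+\gamma t).
\]
Thus a site interacts with its two neighbours in its own row and with the sites that are passing it in the adjacent rows. With $\nabla_e\phi(z):=\phi(z+e)-\phi(z)$, the energy is
\begin{equation}\label{eq:H}
H_t(\phi):=\sum_{z\in\T}\sum_eV\bigl(\chi_e(t)\nabla_e\phi(z)\bigr).
\end{equation}
Given independent standard Brownian motions $(B(z))_{z\in\T}$, the dynamics is
\begin{equation}\label{eq:sde}
\mathrm d\phi_t(z)=-\frac{\partial H_t}{\partial\phi(z)}(\phi_t)\dd t+\sqrt{2T}\dd B_t(z),\qquad\phi_0=0.
\end{equation}
The spatial mean $\bar\phi_t$ is a Brownian motion of variance $2Tt/N^2$. We put $h_t:=\phi_t-\bar\phi_t$.

We assume that, for some $\alpha\in(0,\infty]$, the potential $V\in C^2(-\alpha,\alpha)$ is even, vanishes at $0$, tends to $+\infty$ at $\pm\alpha$, and satisfies
\begin{equation}\label{eq:V}
\Lambda^{-1}\le V''\le\Lambda(1+|V'|)^q\qquad\text{for some }\Lambda\ge1\text{ and }q\in[1,2).
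\end{equation}
Outside $(-\alpha,\alpha)$ we set $V=+\infty$. Examples are $\eta^2+\eta^4$, $\cosh\eta-1$ and $\eta^2/(\alpha^2-\eta^2)$. We take $\gamma\le1$ and $T\le\Lambda$. This is no restriction, since a time change turns $(V,T,\gamma)$ into $(V/\gamma,T/\gamma,1)$ and $\Lambda$ may be enlarged. The constants $c,C>0$ depend only on $V,\chi,\Lambda,q$, and never on $N,t,\gamma,T$.

We first show that any shear localises the field.

\begin{theorem}\label{thm:loc}
For every $p\in[2,\infty)$ there is $C_p$ such that, for all $N\ge2$ and $t\ge0$,
\begin{equation}\label{eq:loc}
\bigl(\E|h_t(0)|^p\bigr)^{2/p}\le C_p\,T\log(2+1/\gamma).
\end{equation}
If $V''$ is bounded, or if $T\log(2+1/\gamma)\le1$, then this order is attained:
\begin{equation}\label{eq:loc-lower}
\liminf_{N,t\to\infty}\E\,h_t(0)^2\ge c\,T\log(2+1/\gamma).
\end{equation}
\end{theorem}

Bounds that are uniform in $t$ also hold in the steady state, which attracts every initial condition of finite energy; see Remark~\ref{rem:steady}.

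We turn to a compact symmetry. Let $\alpha\le\pi/2$ and consider the spins $S_t(z):=\ee^{\ii\phi_t(z)}$. When $H_t(\phi)<\infty$, every increment that enters \eqref{eq:H} with $\chi_e(t)>0$ lies in $(-\pi,\pi)$, because it is a sum of at most two increments along bonds of full strength. It is therefore the angle between the two spins. Hence \eqref{eq:sde} is the Langevin dynamics of an $O(2)$-invariant spin system of finite range, started from the aligned state. For any $\varepsilon_0\in(0,1)$, the potential
\[
V(\eta)=1-\cos\eta+\frac{(|\eta|-\frac\pi2+\varepsilon_0)_+^3}{\frac\pi2-|\eta|}
\]
satisfies \eqref{eq:V} with $q=3/2$. It is the XY interaction up to the angle $\frac\pi2-\varepsilon_0$, followed by a barrier which excludes vortices.

For $L\ge\gamma^{-1/2}$ we define a block adapted to the shear, and the corresponding block spin, by
\begin{gather*}
Q_L:=\bigl\{z\in\Z^2:A_tz\in[-\gamma L^3,\gamma L^3]\times[-L,L]\bigr\},\\
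S^L_t(z):=\exp\Bigl(\frac{\ii}{|Q_L|}\sum_{x\in Q_L}\phi_t(z+x)\Bigr).
\end{gather*}
The block is connected by bonds of full strength. So $S_t^L(z)$ is a function of the spins in $z+Q_L$, and it is multiplied by $\ee^{\ii\theta}$ when these spins are. In particular, it has mean zero in every rotation-invariant state.

\begin{theorem}\label{thm:lro}
Let $\alpha\le\pi/2$.
\begin{enumerate}[(i),itemsep=0.1cm]
\item For all $N\ge2$ and $t\ge0$,
\[
\E\Bigl|\frac1{N^2}\sum_{z\in\T}S_t(z)\Bigr|^2\ge1-CT\log(2+1/\gamma).
\]
\item For every $\gamma$ there is $L$ such that, for all $N\ge3\gamma L^3$ and $t\ge0$,
\[
\E\Bigl|\frac1{N^2}\sum_{z\in\T}S^L_t(z)\Bigr|^2\ge1-CT.
\]
\item For every $\gamma$ and every $T$,
\[
\lim_{L\to\infty}\ \inf_{t\ge0}\ \liminf_{N\to\infty}\ \E\,S^L_t(0)=1.
\]
\end{enumerate}
\end{theorem}

Part (i) is long-range order of the spins at low temperature. By (ii), the block spins are ordered below a temperature that does not depend on the shear rate. By (iii), at any temperature the system remembers its initial direction for all time in the thermodynamic limit.

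\begin{remark}
The order is caused by the shear, and not by the barrier alone. For $\gamma=0$, the energy \eqref{eq:H} is of nearest-neighbour type and the steady state is its Gibbs measure. For even $N$, Mi{\l}o\'s and Peled \cite[Theorem~1.1]{MP} prove that $\Var(\phi(z)-\phi(0))\ge c(V,T)\log(1+|z|)$ whenever the torus distance $|z|$ is at least $(\log N)^2$. Let $Y$ be the difference of the averages of $\phi$ over a fixed finite block and over its translate by $z$. If $\alpha\le\pi/2$, it differs from $\phi(z)-\phi(0)$ by a bounded amount. Its density is log-concave, hence unimodal and bounded by $(\Var Y)^{-1/2}$. An integration by parts gives $|\E\,\ee^{\ii Y}|\le2(\Var Y)^{-1/2}$. So in equilibrium the order parameters in (i) and (ii) tend to zero as $N\to\infty$ through even values, for every block and every temperature.
\end{remark}

Our last result identifies the infrared exponent. Let $\cK_t$ be the set of the $N^2$ wave vectors $k\in[-\pi,\pi)^2$ for which $z\mapsto\ee^{\ii k\cdot A_tz}$ is $N$-periodic. The structure factor is
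\[
\cS_t(k):=\frac1{N^2}\,\E\Bigl|\sum_{z\in\T}h_t(z)\,\ee^{\ii k\cdot A_tz}\Bigr|^2,\qquad k\in\cK_t.
\]

\begin{theorem}\label{thm:ir}
There is $K\ge1$, with $K\le C(1+T\log(2+1/\gamma))^C$ in general and $K\le C$ if $V''$ is bounded, for which the following bounds hold at all times $t$. If $k\in\cK_t$ and $0<\omega(k)\le1/(24K)$, then
\begin{equation}\label{eq:ir-lower}
\cS_t(k)\ge\frac T2\min\Bigl\{t,\frac1{24K\omega(k)}\Bigr\}.
\end{equation}
If $0<\varepsilon\le\gamma/4$ and $N\ge\gamma\varepsilon^{-3/2}$, then
\begin{equation}\label{eq:ir-upper}
\frac1{N^2}\sum_{k\in\cK_t,\ \omega(k)\le\varepsilon}\cS_t(k)\le CT\Bigl(\frac{K\varepsilon}\gamma+\min\Bigl\{1,\frac{\sqrt t}N\Bigr\}\Bigr).
\end{equation}
\end{theorem}

The integral of $1/\omega$ over $\{\omega\le\varepsilon\}$ is comparable to $\varepsilon/\gamma$. The two bounds therefore match as $\varepsilon\to0$, once we let $N\to\infty$ and then $t\to\infty$. The last term of \eqref{eq:ir-upper} is present already for harmonic $V$, where it comes from the modes with $k_1=0$.

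The barrier is needed in our proof of Theorem~\ref{thm:lro}, since it keeps the dynamics in a region where the energy is convex. We do not treat models in which vortices can form, such as the unconstrained XY model or the soft-spin model simulated in \cite{NMS}. Whether their order survives in infinite volume remains open.

We now describe the proof. The variance of $h_t$ is controlled by the time integral of the squared $\ell^2$ norm of a response function. This function solves a discrete kinetic equation, in which the row index is the velocity and the coefficients are the values of $V''$ along the dynamics. The lower bound on $V''$ gives the decay $1/s$ after time $s$, which just fails to be integrable. To gain from the shear we also have to bound the flux, and this calls for an upper bound on the coefficients. We show that a bound $K$ on their \emph{mean} is enough, and that the resulting estimate for $h$ is logarithmic in $K$. A balance of forces then bounds $K$ by a power of a moment of $h$, and the two estimates close.

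\subsection*{Literature.}
The suppression of long-wave fluctuations by shear, and the exponent $2/3$, go back to de Gennes \cite{dG} and to Onuki and Kawasaki \cite{OK}. The consequence for two-dimensional order was drawn in \cite{NMS}, and was examined in \cite{MN} in the limit of infinitely many spin components. Sliding rows are a standard way to drive a lattice spin system; see \cite{Hu}. We know of no earlier proof of localisation or of continuous symmetry breaking under uniform shear for a non-Gaussian planar model.

In equilibrium, planar gradient fields are delocalised \cite{BLL,FP}, also in the presence of a hard core \cite{MP}. Rotators with a constraint that excludes vortices were studied by Aizenman \cite{Ai}. The Langevin dynamics of convex gradient fields, and its contraction property, are treated by Funaki and Spohn \cite{FS}. Naddaf and Spencer \cite{NS} used parabolic equations with coefficients $V''$ to control fluctuations. The version of this idea in which one differentiates with respect to the driving noise is used by Armstrong and Dario \cite{AD}. Nash's method \cite{Na} was extended to degenerate time-dependent conductances in \cite{MO} and applied to degenerate convex potentials in \cite{Da}.

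Rough kinetic equations were compared with the explicit Kolmogorov kernel by Pascucci and Polidoro \cite{PP}, and mollification along kinetic trajectories is developed in \cite{DMNZ}. In Section~\ref{sec:traj} we measure the flux and the velocity derivative in different norms and balance them with a free scaling parameter, as is done for the kinetic Gagliardo--Nirenberg inequalities of \cite{DNZ,Ni}. We also use the cancellation in the derivative of the mollifier to pass from gradients to differences, a step carried out for fractional differences in \cite{Ni}.

\subsection*{Notation}
Functions on $\T$ are identified with periodic functions on $\Z^2$. We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norms and the scalar product of $\ell^p(\T)$, with counting measure, and $\|\cdot\|_{L^p}$ for the norms of random variables. For $P\in\ell^1(\Z^2)$ we put $P*w(z):=\sum_{x\in\Z^2}P(x)w(z-x)$.

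A bond is \emph{active} at time $t$ if $\chi_e(t)>0$; then $|A_te|\le\sqrt2$. Let $e_1:=(1,0)$, and let $e_2(t)$ be the bond $(m,1)$ with $m+\gamma t\in(-\frac12,\frac12]$. These two bonds have full strength and form a basis of $\Z^2$. There is at most one further active bond, and it equals $e_2(t)\pm e_1$. We set
\[
\cE_t(w):=\|\nabla_{e_1}w\|_2^2+\|\nabla_{e_2(t)}w\|_2^2 .
\]

\section{On the sheared Langevin dynamics}\label{sec:dyn}

Let $H_t(\phi)<\infty$. We write $z\sim z'$ if $z,z'\in\Z^2$ and $z'-z=\pm e$ for an active bond $e$. The force along this bond and the total force at $z$ are
\[
F(z,z'):=\chi_eV'\bigl(\chi_e(\phi(z)-\phi(z'))\bigr),\qquad
b(z):=\sum_{z'\sim z}F(z,z')=\frac{\partial H_t}{\partial\phi(z)}.
\]
Note that $F$ is antisymmetric and has the sign of $\phi(z)-\phi(z')$. The Hessian of $H_t$ is $\sum_e\nabla_e^*a_e\nabla_e$, where the stiffness
\[
a_e(z):=\chi_e^2\,V''\bigl(\chi_e\nabla_e\phi(z)\bigr)
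\]
is nonnegative, and is at least $\Lambda^{-1}$ for $e\in\{e_1,e_2(t)\}$. We also put $G:=\langle b,\phi\rangle$. This is the sum \eqref{eq:H} with $V(\eta)$ replaced by $\eta V'(\eta)\ge0$.

\begin{lemma}\label{lem:elem}
If $H_t(\phi)<\infty$, then
\begin{gather}
H_t\le G,\qquad\cE_t(\phi)\le\Lambda G,\qquad|\partial_tH_t|\le CG,\label{eq:G}\\
a_e(z)\le\Lambda\bigl(1+|F(z,z+e)|\bigr)^q,\qquad|F(z,z')|\le\|b\|_1.\label{eq:aF}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds follow from $V(\eta)\le\eta V'(\eta)$ and $\eta^2\le\Lambda\eta V'(\eta)$. Only the third active bond $e=e_2(t)\pm e_1$ contributes to $\partial_tH_t$. Its contribution at $z$ is at most $C\zeta V'(\chi_e\zeta)$ in modulus, where $\zeta:=|\nabla_e\phi(z)|$. If $\chi_e\ge\frac12$, this is at most $2C$ times the corresponding term of $G$. Otherwise, write $\nabla_e\phi(z)$ as a sum of two increments along $e_1$ and $e_2(t)$, and let $\zeta_*$ be the larger of their moduli. Then $\zeta\le2\zeta_*$ and $\chi_e\zeta\le\zeta_*$, so that $\zeta V'(\chi_e\zeta)\le2\zeta_*V'(\zeta_*)$. Summing over $z$ completes the proof of \eqref{eq:G}.

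The bound on $a_e$ follows from \eqref{eq:V} and $\chi_e^2\le\chi_e^q$. Finally, suppose that $\phi(z)>\phi(z')$ and sum $b$ over $\{x\in\T:\phi(x)\ge\phi(z)\}$. The interior bonds cancel. The remaining terms are nonnegative, and $F(z,z')$ is one of them.
\end{proof}

\begin{prop}\label{prop:wp}
For every initial configuration of finite energy, the equation in \eqref{eq:sde} has a unique global solution, along which the energy stays locally bounded. Moreover,
\[
\E\int_0^t\Bigl(G+\|b\|_2^2+\sum_e\|a_e\|_1\Bigr)\dd r<\infty\qquad\text{for all }t.
\]
\end{prop}

\begin{proof}
The drift is locally Lipschitz in $\phi$ on the open set $\{(t,\phi):H_t(\phi)<\infty\}$, so there is a unique maximal solution. Let $\mathcal L:=\partial_t-b\cdot\nabla_\phi+T\Delta_\phi$. We have
\begin{equation}\label{eq:ito}
\mathcal L\|h\|_2^2\le-2G+2TN^2,\qquad
\mathcal LH_t\le CG-\|b\|_2^2+2T\sum_e\|a_e\|_1 .
\end{equation}
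By \eqref{eq:aF} and $q<2$, the last term is at most $\frac12\|b\|_2^2+C(N)$. Hence $W:=H_t+C_1\|h\|_2^2$, with $C_1$ large, satisfies $\mathcal LW\le-G-\frac12\|b\|_2^2+C(N)$. On bounded time intervals, the sublevel sets of $W$ in the variables $(t,h)$ are compact subsets of the domain. The claims follow from It\^o's formula, stopped on leaving these sets, and from Fatou's lemma.
\end{proof}

By uniqueness, the law of the solution of \eqref{eq:sde} is invariant under translations of $\T$ and under $\phi\mapsto-\phi$. We write $a_e(r,z)$ for the stiffness along this solution and define
\[
\bar a(r):=\sum_e\E\,a_e(r,0),\qquad
K_t:=1+\sup\Bigl\{\int_I\bar a\dd r:I\subset[0,t]\text{ an interval},\ |I|\le1\Bigr\}.
\]
Then $K_t$ is nondecreasing in $t$, and finite by Proposition~\ref{prop:wp}. For the moment it may depend on $N$ and $t$. If $s\ge1$, then $\int_I\bar a\le2K_ts$ for every interval $I\subset[0,t]$ of length at most $s$.

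\begin{remark}\label{rem:steady}
For two solutions driven by the same noise, the monotonicity of $V'$ and \eqref{eq:nash} below give
\[
\frac{\mathrm d}{\mathrm dt}\|h_t-h_t'\|_2^2\le-\frac2\Lambda\,\cE_t(h_t-h_t')\le-\frac c{N^2}\|h_t-h'_t\|_2^2 .
\]
Also, $H_{t+1/\gamma}(\phi\circ A_{1/\gamma})=H_t(\phi)$, so the dynamics is periodic in time up to a relabelling of the sites. It follows that the centred solutions started from $0$ at time $-n/\gamma$ converge in $L^2$ as $n\to\infty$. The limit is periodic in law, up to the same relabelling, and attracts every centred solution. We call it the steady state.
\end{remark}

Given $t>0$ and $f\colon\T\to\R$, the \emph{response} to $f$ is the solution $(w_r)_{0\le r\le t}$ of the backward equation
\begin{equation}\label{eq:response}
\partial_rw_r=\sum_e\nabla_e^*\bigl(a_e(r,\cdot)\nabla_ew_r\bigr),\qquad w_t=f.
\end{equation}
We write $w_r=\U_{r,t}f$. The matrix $-\sum_e\nabla_e^*a_e\nabla_e$ is symmetric, annihilates constants and has nonnegative off-diagonal entries. Therefore $\U_{r,t}$ is doubly stochastic.

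\begin{lemma}\label{lem:gauss}
Let $Y:=\langle f,\phi_t\rangle$ and $p\in[2,\infty)$. Then
\[
\|Y\|_{L^p}^2\le C_pT\int_0^t\bigl\|\,\|w_r\|_2^2\,\bigr\|_{L^{p/2}}\dd r,
\qquad
\E\,Y^2\ge2T\int_0^t\|\E\,w_r\|_2^2\dd r .
\]
\end{lemma}

\begin{proof}
By symmetry, $\E Y=0$. Suppose first that $V''$ is bounded. Then the drift is $C^1$ in $\phi$ with bounded derivative. Hence $Y$ is Malliavin differentiable, and linearising \eqref{eq:sde} gives $D_rY=\sqrt{2T}\,w_r$. We use two standard facts about centred functionals of Brownian motion; see \cite[Chapter~1]{Nu}. The first is the Poincar\'e inequality
\[
\|Y\|_{L^p}\le C_p\Bigl\|\Bigl(\int_0^t\|D_rY\|_2^2\dd r\Bigr)^{1/2}\Bigr\|_{L^p}.
\]
The second is that the orthogonal projection of $Y$ onto the first Wiener chaos equals $\int_0^t\langle\E D_rY,\mathrm dB_r\rangle$. Together with Minkowski's inequality, they give the two claims.

In general, let $\alpha_n\uparrow\alpha$, and define $V_n$ on $\R$ by $V_n(0)=V_n'(0)=0$ and $V_n''(\eta)=V''(\min\{|\eta|,\alpha_n\})$. Let $Y^n$ and $w^n$ be the corresponding quantities. By Proposition~\ref{prop:wp}, almost surely $Y^n=Y$ and $w^n=w$ for all large $n$. Since $\|w^n_r\|_2\le\|f\|_2$, the variables $Y^n$ are bounded in every $L^p$. Both inequalities thus pass to the limit.
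\end{proof}

The response is correlated with the stiffness. The next identity shows that, on average, it does not favour stiff bonds. It expresses the stationarity of the environment seen from a particle; compare \cite{KV}.

\begin{lemma}\label{lem:env}
Let $f$ be a probability vector on $\T$. For all $r,r'\in[0,t]$, all $x\in\Z^2$ and every bond $e$,
\[
\E\sum_{z\in\T}a_e(r',z+x)\,w_r(z)=\E\,a_e(r',0).
\]
\end{lemma}

\begin{proof}
By translation invariance, $\E\sum_za_e(r',z+x)\,\U_{r,t}(z,z')$ does not depend on $z'$. Its average over $z'\in\T$ is $\E\,a_e(r',0)$, because the rows of $\U_{r,t}$ sum to one. Now multiply by $f(z')$ and sum.
\end{proof}

\section{Kinetic trajectories on the sliding lattice}\label{sec:traj}

In this section we compare the response with its average along random trajectories of the shear flow. The comparison yields bounds on the field in terms of $K_t$.

\subsection{Trajectories and mollification}
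Let $\kappa\ge1$ be a free parameter. Consider the trajectories in $\R^2$ which start at the origin and solve
\[
\mathrm dx_\rho=\gamma y_\rho\dd\rho+\sqrt{2\kappa}\dd B^1_\rho,\qquad\mathrm dy_\rho=\sqrt{2\kappa}\dd B^2_\rho,
\]
where $(B^1,B^2)$ is an auxiliary planar Brownian motion. Their density $\Gamma_\rho$ at time $\rho$ solves $(\partial_\rho+\gamma y\partial_x)\Gamma_\rho=\kappa\Delta\Gamma_\rho$. It is the centred Gaussian with covariance
\[
\Sigma_\rho=2\kappa\rho\begin{pmatrix}1+\gamma^2\rho^2/3&\gamma\rho/2\\ \gamma\rho/2&1\end{pmatrix}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gradGamma}
\Bigl(\int_{\R^2}|\nabla\Gamma_\rho|\Bigr)^2\le\int_{\R^2}\frac{|\nabla\Gamma_\rho|^2}{\Gamma_\rho}=\tr\Sigma_\rho^{-1}
=\frac{2+\gamma^2\rho^2/3}{2\kappa\rho\,(1+\gamma^2\rho^2/12)}\le\frac2{\kappa\rho}.
\end{equation}

To transfer $\Gamma_\rho$ to the lattice, let $\ell(x):=(1-|x|)_+$ and $\beta(x,y):=\ell(x)\ell(y)$. Each row of $A_r\Z^2$ is a translate of $\Z$. Summing first within the rows, we find
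\begin{equation}\label{eq:unity}
\sum_{z\in\Z^2}\beta(A_rz-X)=1\qquad\text{for all }r\in\R,\ X\in\R^2.
\end{equation}
For a base time $r$ and $\rho>0$, we define the mollifier
\[
P^r_\rho(z):=(\beta*\Gamma_\rho)(A_{r+\rho}z),\qquad z\in\Z^2,
\]
where the convolution is taken on $\R^2$. It is even, and it is a probability vector by \eqref{eq:unity}. As $\rho\downarrow0$ we have $P_\rho^r(0)\to1$, so $P^r_\rho$ tends in $\ell^1(\Z^2)$ to the unit mass at $0$.

\subsection{Kernel bounds}

\begin{lemma}\label{lem:kernel}
Let $\rho>0$, let $e$ be active at time $r+\rho$, and let $w\colon\T\to\R$. Then
\begin{align}
\sum_{z\in\Z^2}|\nabla_eP^r_\rho(z)|&\le2(\kappa\rho)^{-1/2},\label{eq:k1}\\
\|\partial_\rho P^r_\rho*w\|_2&\le C\kappa\,(\kappa\rho)^{-1/2}\,\cE_{r+\rho}(w)^{1/2},\label{eq:k2}\\
\sup_z\sum_{m\in N\Z^2}P^r_\rho(z+m)&\le C\Bigl(\frac1{\gamma\kappa\rho^2}+\frac1{N\sqrt{\kappa\rho}}+\frac1{N^2}\Bigr).\label{eq:k3}
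\end{align}
\end{lemma}

\begin{proof}
Write $A:=A_{r+\rho}$. We have
\[
|\nabla_eP^r_\rho(z)|\le|Ae|\int_0^1(\beta*|\nabla\Gamma_\rho|)(Az+\theta Ae)\dd\theta .
\]
Summing over $z$ with the help of \eqref{eq:unity} and \eqref{eq:gradGamma} gives \eqref{eq:k1}.

For \eqref{eq:k2}, we use the equation for $\Gamma_\rho$, the relation $\partial_\rho(Az)=(\gamma z_2,0)$, and the identity $\beta*(y\,\partial_x\Gamma_\rho)=y\,(\beta*\partial_x\Gamma_\rho)-(y\beta)*\partial_x\Gamma_\rho$. The transport terms cancel up to a commutator, and we obtain
\[
\partial_\rho P^r_\rho(z)=\bigl(\kappa\,\beta*\Delta\Gamma_\rho+\gamma\,(y\beta)*\partial_x\Gamma_\rho\bigr)(Az).
\]
Since $y\ell(y)$ is odd, its primitive $\tilde\ell(y):=\int_{-1}^yy'\ell(y')\dd y'$ is supported in $[-1,1]$. Moving derivatives between the factors of the convolutions, we arrive at
\begin{gather*}
\partial_\rho P^r_\rho(z)=\int_{\R^2}\Psi(Az-X)\cdot\nabla\Gamma_\rho(X)\dd X,\\
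\Psi(x,y):=\bigl(\kappa\ell'(x)\ell(y),\ \kappa\ell(x)\ell'(y)+\gamma\ell'(x)\tilde\ell(y)\bigr).
\end{gather*}
For almost every $X$, the function $\psi_X(z):=\Psi(Az-X)$ has the following properties. It is bounded by $C\kappa$, since $\gamma\le1\le\kappa$. Its sum over $\Z^2$ vanishes, since $\sum_{n\in\Z}\ell(\cdot+n)=1$ and $\sum_{n\in\Z}\ell'(\cdot+n)=0$. It is supported on at most four sites, any two of which differ by $m_1e_1+m_2e_2(r+\rho)$ with $|m_1|\le2$ and $|m_2|\le1$. Consequently, $\psi_X*w$ is a combination of boundedly many translates of $\nabla_{e_1}w$ and $\nabla_{e_2(r+\rho)}w$, with coefficients at most $C\kappa$. Thus $\|\psi_X*w\|_2\le C\kappa\,\cE_{r+\rho}(w)^{1/2}$. Integrating against $|\nabla\Gamma_\rho(X)|$ proves \eqref{eq:k2}.

For \eqref{eq:k3}, let $g_\sigma$ be the centred Gaussian density on $\R$ with variance $\sigma^2$. Then
\[
\Gamma_\rho(x,y)=g_{\sigma_1}(x-\gamma\rho y/2)\,g_{\sigma_2}(y),\qquad
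\sigma_2^2=2\kappa\rho,\quad\sigma_1^2=\sigma_2^2\,(1+\gamma^2\rho^2/12).
\]
By unimodality, $\sum_{n\in\Z}g_\sigma(x+Nn)\le N^{-1}+\sigma^{-1}$. Summing first within each row, we get
\[
\sum_{m\in N\Z^2}\Gamma_\rho(X+Am)\le(N^{-1}+\sigma_1^{-1})(N^{-1}+\sigma_2^{-1})\qquad\text{for all }X.
\]
Convolution with $\beta$ preserves this bound, and \eqref{eq:k3} follows.
\end{proof}

\subsection{Representation formula and decay of the response}
From here to the end of the section, $f$ is a probability vector on $\T$ and $w$ is the response to $f$. We put
\[
u_r:=w_r-N^{-2},\qquad n(s):=\E\|u_{t-s}\|_2^2 .
\]
Then $u$ is the response to $f-N^{-2}$, and $\langle f-N^{-2},\phi_t\rangle=\langle f,h_t\rangle$. Differentiating $\rho\mapsto P^r_\rho*u_{r+\rho}$ and using \eqref{eq:response}, we obtain, for $0\le r<r+\tau\le t$,
\begin{multline}\label{eq:rep}
u_r=P^r_\tau*u_{r+\tau}-\int_0^\tau\partial_\rho P^r_\rho*u_{r+\rho}\dd\rho\\
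-\sum_e\int_0^\tau P^r_\rho*\nabla_e^*\bigl(a_e(r+\rho,\cdot)\nabla_ew_{r+\rho}\bigr)\dd\rho .
\end{multline}

The next proposition is the main estimate. A large value of $\kappa$ reduces the error caused by the unbounded stiffness, at the price of a smaller gain from the shear.

\begin{prop}\label{prop:step}
Let $1\le s\le\min\{t/2,N^2\}$, and let $M$ be a constant with $\|w_{t-s}\|_\infty\le M$ almost surely. Then, for every $\kappa\ge1$,
\[
n(2s)\le\frac1{16}\,n(s)+C\Bigl(\frac\kappa{\gamma s^2}+\frac{K_tM}{\kappa^2}+\frac1{N\sqrt s}\Bigr).
\]
\end{prop}

\begin{proof}
Let $I:=[t-2s,t-s]$ and $\mathcal D(r):=\E\sum_{e,z}a_e(r,z)|\nabla_ew_r(z)|^2$. The energy identity for \eqref{eq:response} shows that $n$ is nonincreasing and that
\begin{equation}\label{eq:diss}
\int_I\mathcal D\dd r\le n(s).
\end{equation}
We also have $\int_I\bar a\le2K_ts$ and $\E\,\cE_r(u_r)\le\Lambda\mathcal D(r)$.

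Put $\tau:=\epsilon s/\kappa$, where $\epsilon\in(0,\frac12]$ is fixed below, and let $r\in[t-2s,t-\frac32s]$. Then $[r,r+\tau]\subset I$, $0\le w_r\le M$ and $n(2s)\le\E\|u_r\|_2^2\le n(s)$. We pair \eqref{eq:rep} with $u_r$, take expectations, and treat the three terms in turn.

The function $P^r_\tau*w_{r+\tau}$ is a probability vector on $\T$, and $P^r_\tau*u_{r+\tau}$ is its centred version. By \eqref{eq:k3} and $s\le N^2$,
\[
\|P^r_\tau*u_{r+\tau}\|_2^2\le\|P^r_\tau*w_{r+\tau}\|_\infty\le\Pi:=\frac C{\epsilon^2}\Bigl(\frac\kappa{\gamma s^2}+\frac1{N\sqrt s}\Bigr).
\]
Hence the first term is at most $\sqrt{n(s)\Pi}$. For the second term, \eqref{eq:k2} gives
\[
\E\bigl|\langle u_r,\partial_\rho P^r_\rho*u_{r+\rho}\rangle\bigr|\le C\kappa(\kappa\rho)^{-1/2}\sqrt{n(s)\,\mathcal D(r+\rho)} .
\]

For the third term, write $J_e:=\nabla_eP^r_\rho$. As $P^r_\rho$ is even and $J_e$ has sum zero,
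\[
\bigl\langle u_r,P^r_\rho*\nabla_e^*(a_e\nabla_ew_{r+\rho})\bigr\rangle=\langle J_e*w_r,\,a_e\nabla_ew_{r+\rho}\rangle,
\]
where $a_e=a_e(r+\rho,\cdot)$. Only active bonds contribute. From $0\le w_r\le M$ we get the pointwise bound
\[
|J_e*w_r|^2\le M\,\|J_e\|_{\ell^1(\Z^2)}\,\bigl(|J_e|*w_r\bigr).
\]
The right-hand side is linear in $w_r$, and $J_e$ is deterministic. So Lemma~\ref{lem:env} applies, and together with \eqref{eq:k1} it yields
\[
\E\sum_{e,z}a_e\,|J_e*w_r|^2\le\frac{4M}{\kappa\rho}\,\bar a(r+\rho).
\]
We apply the Cauchy--Schwarz inequality with weight $a_e$ and collect the three terms. The result is
\[
n(2s)\le\sqrt{n(s)\Pi}+C\int_0^\tau\frac{\kappa\sqrt{n(s)}+\sqrt{M\bar a(r+\rho)}}{\sqrt{\kappa\rho}}\,\sqrt{\mathcal D(r+\rho)}\dd\rho .
\]

Now average over $r\in[t-2s,t-\frac32s]$. For fixed $\rho$ we use the Cauchy--Schwarz inequality in $r$, together with \eqref{eq:diss} and $\int_I\bar a\le2K_ts$. Since $\int_0^\tau(\kappa\rho)^{-1/2}\dd\rho=2\sqrt{\epsilon s}/\kappa$, we obtain
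\[
n(2s)\le\sqrt{n(s)\Pi}+C\sqrt\epsilon\,\Bigl(n(s)+\frac{\sqrt{K_tM\,n(s)}}\kappa\Bigr).
\]
Fix $\epsilon$ so that $C\sqrt\epsilon\le\frac1{32}$. Young's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:cond}
For every $p\in[2,\infty)$,
\begin{equation}\label{eq:point}
\|h_t(0)\|_{L^p}^2\le C_pT\log(2+K_t/\gamma).
\end{equation}
If $L\ge\gamma^{-1/2}$ and $N\ge3\gamma L^3$, then $h^L_t(z):=|Q_L|^{-1}\sum_{x\in Q_L}h_t(z+x)$ satisfies
\begin{equation}\label{eq:block}
\E\,h^L_t(0)^2\le CT\Bigl(\frac{K_t^{1/3}}{\gamma L^2}+\min\Bigl\{1,\frac{\sqrt t}N\Bigr\}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
We use the following iteration. Suppose that $\Phi(s)\le4\Phi(2s)$, that $n\le C\Phi$ on $[s_0,2s_0]$, and that Proposition~\ref{prop:step} gives $n(2s)\le\frac1{16}n(s)+C\Phi(s)$ for $s\ge s_0$. Then induction over dyadic intervals gives $n(s)\le6C\Phi(s)$ for $s_0\le s\le\min\{t,N^2\}$. Times $s\ge N^2$ are covered by Lemma~\ref{lem:nash}, which shows that almost surely
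\begin{equation}\label{eq:tail}
\int_{N^2}^t\|u_{t-s}\|_2^2\dd s\le\int_{N^2}^\infty\frac Cs\,\ee^{-cs/N^2}\dd s\le C\qquad\text{if }t>N^2.
\end{equation}

For \eqref{eq:point}, let $f$ be the unit mass at $0$. By Lemma~\ref{lem:nash}, we have $\|u_{t-s}\|_2^2\le\min\{1,C/s\}$, and we may take $M=C/s$ when $s\le N^2$. We choose $s_0:=1/\gamma$ and $\kappa:=(K_t\gamma s)^{1/3}$. With $s_1:=\sqrt{K_t}/\gamma$, the iteration gives
\[
n(s)\le\frac Cs\Bigl(\Bigl(\frac{s_1}s\Bigr)^{2/3}+\frac{\sqrt s}N\Bigr),\qquad s_0\le s\le\min\{t,N^2\}.
\]
Interpolation with the almost sure bound $C/s$ yields, in the same range,
\[
\bigl\|\,\|u_{t-s}\|_2^2\,\bigr\|_{L^{p/2}}\le\frac Cs\Bigl(\Bigl(\frac{s_1}s\Bigr)^{2/3}+\frac{\sqrt s}N\Bigr)^{2/p}.
\]
The integral of the right-hand side over $s_1\le s\le N^2$ is at most $C_p$. The times $s\le s_1$ contribute at most $C\log(2+s_1)$, and the times $s\ge N^2$ at most $C$, by the deterministic bound used in \eqref{eq:tail}. Now \eqref{eq:point} follows from Lemma~\ref{lem:gauss}.

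For \eqref{eq:block}, note that $\gamma L^3\ge L\ge1$. Hence $Q_L$ projects injectively to $\T$, and $|Q_L|\ge\gamma L^4$. Let $f$ be uniform on $Q_L$. Then $M:=1/(\gamma L^4)$ bounds both $\|w_{t-s}\|_\infty$ and $n(s)$, for all $s$. We choose $s_0:=L^2$ and $\kappa:=K_t^{1/3}(s/L^2)^{2/3}$. The iteration gives
\[
n(s)\le C\Bigl(\frac{K_t^{1/3}}{\gamma L^4}\Bigl(\frac{L^2}s\Bigr)^{4/3}+\frac1{N\sqrt s}\Bigr),\qquad L^2\le s\le\min\{t,N^2\}.
\]
We integrate in $s$, using $n\le M$ on $[0,L^2]$ and \eqref{eq:tail} beyond $N^2$. Lemma~\ref{lem:gauss} with $p=2$ then gives \eqref{eq:block}.
\end{proof}

\section{Bounds for the mean stiffness}\label{sec:stiff}

If $V''$ is bounded, then $K_t\le C$ and this section is not needed. In general, the idea is that a large force on one bond has to be passed on through other bonds, along which the field keeps decreasing by a fixed amount. If the field has small moments, this cannot go on for long. We fix the exponents
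\[
m:=\frac{2q}{2-q},\qquad p_0:=3m,\qquad\text{so that}\quad\frac1q=\frac12+\frac1m .
\]

\begin{lemma}\label{lem:force}
At every time, and for all $z\sim z'$,
\[
\|F(z,z')\|_{L^q}\le C\bigl(1+\|h(0)\|_{L^{p_0}}\bigr)^2\bigl(1+\|b(0)\|_{L^2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $d$ be the distance in the graph $(\Z^2,\sim)$. This graph has degree at most six, and its balls of integer radius $R$ contain at most $(2R+1)^2$ sites. Put $\delta:=\min\{1,\alpha/2\}$. Suppose that $h(z)\ge h(z')$, so that $F(z,z')\ge0$, and consider
\[
\Omega:=\{x\in\Z^2:h(x)+\delta\,d(x,z')\le h(z')\}.
\]
This set is finite, because $h$ is periodic. It contains $z'$ and does not contain $z$. If $x\sim x'$, with $x\notin\Omega$ and $x'\in\Omega$, then $h(x)-h(x')>-\delta$, and therefore $F(x,x')\ge-V'(\delta)$. By antisymmetry,
\[
\sum_{x\notin\Omega,\ x'\in\Omega,\ x\sim x'}F(x,x')=-\sum_{x'\in\Omega}b(x').
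\]
The sum on the left has at most $6|\Omega|$ terms, and $F(z,z')$ is one of them. We conclude that
\[
|F(z,z')|\le Z(z'):=\sum_{x\in\Z^2}\bigl(|b(x)|+6V'(\delta)\bigr)\,\mathbf 1\bigl\{|h(x)-h(z')|\ge\delta\,d(x,z')\bigr\}.
\]
If $h(z)<h(z')$, the same bound holds with $Z(z)$. By translation invariance it suffices to estimate $\|Z(0)\|_{L^q}$.

Let $R:=2(1+\|h(0)\|_{L^{p_0}})/\delta$. By Markov's inequality, the event in the definition of $Z(0)$ has probability at most $\min\{1,(R/d(x,0))^{p_0}\}$. H\"older's inequality then gives
\[
\|Z(0)\|_{L^q}\le C\bigl(1+\|b(0)\|_{L^2}\bigr)\sum_{x\in\Z^2}\min\Bigl\{1,\frac{R^3}{d(x,0)^3}\Bigr\}\le CR^2\bigl(1+\|b(0)\|_{L^2}\bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:K}
For all $N$ and $t$, we have $K_t\le C\bigl(1+T\log(2+1/\gamma)\bigr)^C$.
\end{prop}

\begin{proof}
Let $\Theta:=1+\sup_{r\le t}\|h_r(0)\|_{L^{p_0}}$, which is finite by \eqref{eq:point}. We apply It\^o's formula with \eqref{eq:ito}. The stochastic integrals are martingales by Proposition~\ref{prop:wp} and the bound $\|h\|_2^2\le CN^2G$. The first inequality in \eqref{eq:ito} gives
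\begin{equation}\label{eq:Gbound}
N^{-2}\int_I\E\,G\dd r\le C\Theta^2\qquad\text{for all intervals }I\subset[0,t]\text{ with }|I|\le2.
\end{equation}

Let $r_1\in[0,t]$. If $r_1\le2$, put $r_0:=0$. Otherwise, use \eqref{eq:Gbound} and $H\le G$ to choose $r_0\in[r_1-2,r_1-1]$ with $\E H_{r_0}(\phi_{r_0})\le CN^2\Theta^2$. We integrate the second inequality in \eqref{eq:ito} over $[r_0,r_1]$ and divide by $N^2$. As $H\ge0$, this gives
\[
\int_{(r_1-1)_+}^{r_1}\E\,b(0)^2\dd r\le C(\Theta^2+K_t).
\]
By \eqref{eq:aF} and Lemma~\ref{lem:force}, we have $\bar a\le C\Theta^{2q}(1+\E\,b(0)^2)^{q/2}$ at every time up to $t$. Jensen's inequality now yields
\begin{equation}\label{eq:KTheta}
K_t\le C\Theta^{2q}(\Theta^2+K_t)^{q/2}\le C\Theta^{3q}K_t^{q/2}.
\end{equation}

On the other hand, let $\vartheta:=1+T\log(2+1/\gamma)$. Since $K_r\le K_t$ for $r\le t$ and $T\le\Lambda$, estimate \eqref{eq:point} gives $\Theta^2\le C\vartheta\,(1+\log K_t)$. We insert this in \eqref{eq:KTheta} and use that $K_t$ is finite, to get
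\[
K_t^{1-q/2}\le C\vartheta^{3q/2}(1+\log K_t)^{3q/2}.
\]
Because $q<2$, the logarithm can be absorbed on the left.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $K$ be the bound on $K_t$ from Proposition~\ref{prop:K}. If $V''$ is bounded, we take $K:=1+3\sup V''$ instead.

\subsection{The structure factor}

\begin{proof}[Proof of Theorem~\ref{thm:ir}]
Let $f(z):=\ee^{\ii k\cdot A_tz}$, and let $w$ be the complex-valued response to $f$. By \eqref{eq:response} and Young's inequality,
\[
-\frac{\mathrm d}{\mathrm dr}\|w_r-f\|_2^2=-2\operatorname{Re}\sum_{e,z}a_e\,\nabla_ew_r\,\overline{\nabla_e(w_r-f)}\le\frac12\sum_{e,z}a_e|\nabla_ef|^2 .
\]
Write $\omega:=\omega(k)$ and $s_*:=1/(24K\omega)\ge1$. Let $0\le t-r\le\min\{t,s_*\}$. If $e$ is active at time $r$, then
\[
|\nabla_ef|^2\le|k\cdot A_te|^2\le\bigl(\sqrt2\,|k|+\gamma s_*|k_1|\bigr)^2\le4\omega+2s_*^2\omega^3\le6\omega .
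\]
Integrating from $r$ to $t$, we find $\E\|w_r-f\|_2^2\le6N^2K\omega s_*=N^2/4$. As $\|f\|_2=N$, this implies $\|\E\,w_r\|_2\ge N/2$. Since $k\ne0$, the function $f$ has sum zero, and its pairings with $\phi_t$ and $h_t$ agree. We apply the lower bound of Lemma~\ref{lem:gauss} to the real and imaginary parts of $f$ and add the results. This proves \eqref{eq:ir-lower}.

For \eqref{eq:ir-upper}, put $L:=1/(2\sqrt\varepsilon)$. Then $L\ge\gamma^{-1/2}$ and $N\ge3\gamma L^3$. If $\omega(k)\le\varepsilon$ and $z\in Q_L$, then
\[
|k\cdot A_tz|\le\varepsilon^{3/2}L^3+\varepsilon^{1/2}L\le1 .
\]
So the average $\mu(k)$ of $\ee^{\ii k\cdot A_tz}$ over $z\in Q_L$ has real part at least $\frac12$. By translation invariance and Plancherel's identity,
\[
\E\,h^L_t(0)^2=\frac1{N^2}\sum_{k\in\cK_t}|\mu(k)|^2\cS_t(k)\ge\frac1{4N^2}\sum_{k\in\cK_t,\ \omega(k)\le\varepsilon}\cS_t(k).
\]
It remains to apply \eqref{eq:block}.
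\end{proof}

\subsection{Localisation}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Since $T\le\Lambda$, Proposition~\ref{prop:K} gives $\log(2+K_t/\gamma)\le C\log(2+1/\gamma)$. Thus \eqref{eq:loc} follows from \eqref{eq:point}.

Under either hypothesis for \eqref{eq:loc-lower} we have $K\le C$. Fix $t_1>0$. For $t\ge t_1$, Plancherel's identity and \eqref{eq:ir-lower} give
\[
\E\,h_t(0)^2\ge\frac{cT}{N^2}\sum_{k\in\cK_t,\ 0<\omega(k)\le c}\min\Bigl\{t_1,\frac1{\omega(k)}\Bigr\}.
\]
The set $\cK_t$ consists of columns at distance $2\pi/N$, each with spacing $2\pi/N$. Hence the right-hand side is a Riemann sum, and it converges as $N\to\infty$, uniformly in $t$. Letting $t_1\to\infty$ afterwards, we obtain
\[
\liminf_{N,t\to\infty}\E\,h_t(0)^2\ge cT\int_{\{\omega\le c\}}\frac{\mathrm dk}{\omega(k)} .
\]
The integral is bounded below by a positive constant, uniformly in $\gamma\le1$. For small $\gamma$ it is at least $c\log(1/\gamma)$, because $\omega(k)\le2|k|^2$ when $|k|\ge\sqrt\gamma$.
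\end{proof}

\subsection{Long-range order}

\begin{proof}[Proof of Theorem~\ref{thm:lro}]
Let $\psi\colon\T\to\R$ have mean $\bar\psi$. From $\cos\eta\ge1-\eta^2/2$ we get
\[
\Bigl|\frac1{N^2}\sum_z\ee^{\ii\psi(z)}\Bigr|^2=\frac1{N^4}\sum_{z,z'}\cos\bigl(\psi(z)-\psi(z')\bigr)\ge1-\frac1{N^2}\sum_z\bigl(\psi(z)-\bar\psi\bigr)^2 .
\]
For $\psi=\phi_t$, this and \eqref{eq:loc} give (i). For $\psi=h^L_t+\bar\phi_t$, the expectation of the right-hand side is $1-\E\,h_t^L(0)^2$. As $T\le\Lambda$, we can choose $L$ in terms of $\gamma$ so that $\gamma L^2\ge K$. Then \eqref{eq:block} gives (ii).

Finally, $\E\,S^L_t(0)$ is real by the symmetry $\phi\mapsto-\phi$, and
\[
1\ge\E\,S^L_t(0)=\E\cos\bigl(h^L_t(0)+\bar\phi_t\bigr)\ge1-\E\,h^L_t(0)^2-\frac{2Tt}{N^2}.
\]
By \eqref{eq:block}, the lower limit of the right-hand side as $N\to\infty$ is at least $1-CTK/(\gamma L^2)$, for every $t$. This proves (iii).
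\end{proof}

\appendix
\section{Nash's estimate on the torus}

For completeness we give the form of Nash's argument \cite{Na} that was used above. It relies only on the lower bound for the stiffness.

Since $(e_1,e_2(r))$ is a basis of $\Z^2$, an automorphism of $\T$ turns $\cE_r$ into the nearest-neighbour Dirichlet form. Let $u\colon\T\to\R$ have sum zero. For any $R>0$, there are at most $CR^2N^2$ nonzero frequencies of modulus at most $R$, and there are none if $R<2\pi/N$. Splitting the Fourier series at $R$ gives $\|u\|_2^2\le CR^2\|u\|_1^2+CR^{-2}\cE_r(u)$, where the first term is absent if $R<2\pi/N$. It follows that
\begin{equation}\label{eq:nash}
\|u\|_2^4\le C\,\cE_r(u)\,\|u\|_1^2,\qquad\|u\|_2^2\le CN^2\cE_r(u).
\end{equation}

\begin{lemma}\label{lem:nash}
Let $w$ be the response to a probability vector. Almost surely, for $0<s\le t$,
\[
\|w_{t-s}-N^{-2}\|_2^2\le\min\Bigl\{1,\frac Cs\,\ee^{-cs/N^2}\Bigr\},\qquad\|w_{t-s}\|_\infty\le\frac Cs+\frac1{N^2}.
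\]
\end{lemma}

\begin{proof}
Put $y(s):=\|w_{t-s}-N^{-2}\|_2^2\le1$. By \eqref{eq:response}, $y'(s)\le-2\Lambda^{-1}\cE_{t-s}(w_{t-s})$. Since $\|w_{t-s}-N^{-2}\|_1\le2$, the inequalities \eqref{eq:nash} give $y'\le-cy^2$ and $y'\le-cN^{-2}y$. We use the former on $[0,s/2]$ and the latter on $[s/2,s]$, and the first claim follows.

In particular, each column of $\U_{r,r'}$ lies within $\ell^2$ distance $C(r'-r)^{-1/2}$ of the constant $N^{-2}$. The same holds for the rows, because the transposed matrix solves an equation of the same form with time reversed. With $r:=t-s$ and $r':=t-s/2$, double stochasticity gives
\[
\U_{r,t}(z,z')-N^{-2}=\sum_{x\in\T}\bigl(\U_{r,r'}(z,x)-N^{-2}\bigr)\bigl(\U_{r',t}(x,z')-N^{-2}\bigr)\le\frac Cs .
\]
This implies the second claim.
\end{proof}

\end{document}
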